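\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill$\square$\medskip}
\def\O{\Omega}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\k{\kappa}
\def\p{\partial}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Two-phase flows in heterogeneous porous media for capillarity depending only on space:\\ the rate of convergence to the optimal entropy solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional flow of two immiscible phases through two rocks whose capillary pressures are $P_i+\eps u$, with $P_1<P_2$. Canc\`es proved that the saturation tends to the optimal entropy solution as $\eps\to0$, without a rate. We show that, for initial data of bounded variation, the $L^1$ error is $O(\sqrt{\eps\log(1/\eps)})$. The result covers non-convex Buckley--Leverett fluxes of Corey type, with gravity, degenerate diffusion and resonance at the interface. The exponent $1/2$ cannot be improved. For uniformly convex fluxes the same bound holds at positive times, uniformly over all bounded initial data, and it is then optimal, logarithm included.
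\end{abstract}

\section{Presentation of the problem}

Capillary diffusion is usually dropped from large-scale models of two-phase flow. At the contact between two rocks this is delicate, because capillary forces still decide which solution of the resulting conservation law is the physical one. For the model below, this solution was identified by Canc\`es \cite{C1}. Our aim is to estimate the error made by the simplification.

\subsection{two rocks with a jump of capillary pressure}

The rocks fill $\O_1=(-\infty,0)$ and $\O_2=(0,\infty)$. In $\O_i$, the flux $f_i$ and the mobility $\lambda_i$ are Lipschitz functions of the saturation $u\in[0,1]$, with
$$f_i(0)=0,\qquad f_i(1)=q\ge0,\qquad \lambda_i(0)=\lambda_i(1)=0,\qquad \lambda_i>0\ \text{on }(0,1).$$
We set $\varphi_i(u)=\int_0^u\lambda_i$, $m_i=\min f_i$ and $\bar m=\max(m_1,m_2)$, and we fix a Lipschitz constant $M\ge1$ of the $f_i$. If the capillary pressure is $P_i+\eps_iu$, with $P_1<P_2$ and $\eps_i>0$ small, the saturation solves
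\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\p_tu+\p_xF=0&\text{in }\R\times(0,T),\\
F=f_i(u)-\eps_i\p_x\varphi_i(u)&\text{in }\O_i\times(0,T),\\
(1-u_1)u_2=0&\text{on }\{x=0\},
\end{array}\right.
\end{equation}
where $u_i$ is the trace from $\O_i$. The case of interest is $\eps_1=\eps_2=\eps$. Unequal parameters, always at most $\eps$, serve as a tool.

\begin{definition}[bounded flux solution]
A bounded flux solution is a weak solution of \eqref{P} with $0\le u\le1$ and $F\in L^\infty$. Its \emph{primitive} $U$ is defined by $\p_xU=u$, $\p_tU=-F$ and $U(0,0)=0$.
\end{definition}

By \cite[Proposition 1.6]{C1}, two such solutions satisfy, on $\R\times[0,T)$,
$$\p_t(u-v)^++\p_x\Big(\mathbf 1_{u>v}\big(f_i(u)-f_i(v)\big)-\eps_i\p_x\big(\varphi_i(u)-\varphi_i(v)\big)^+\Big)\le0 .$$
Take a cut-off whose edges have width $r$ and move inward with speed $M$, and integrate the last term by parts in each rock. This gives
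\begin{equation}\label{loc}
\int_a^{a'}(u-v)^+(x,t)\,dx\le\int_{a-Mt-r}^{a'+Mt+r}(u-v)^+(x,0)\,dx+\frac{C\eps t}{r}.
\end{equation}
If the larger interval lies in $\O_i$, then \eqref{loc} also holds when $u$ or $v$ solves the equation of rock $i$ on the whole line \cite{Car99}.

By \eqref{loc}, the solution operator for $\eps_1=\eps_2=\eps$ extends by $L^1_{loc}$-continuity to an $L^1$-contractive semigroup $S^\eps_t$ on all measurable $u_0:\R\to[0,1]$. The approximate solutions of \cite{C1} are $S^\eps_tu_0^\eps$ for smoothed data $u_0^\eps$, and \eqref{loc} bounds the effect of the smoothing.

\subsection{the hyperbolic limit}

The \emph{optimal entropy solution} $S_tu_0$ is the weak solution of $\p_tu+\p_xf_i(u)=0$ that satisfies Kru\v zkov's inequalities in each rock and, across the interface, the entropy inequality for $|u-\k_{\rm opt}|$ \cite{AJV04,AMV05}. Here $\k_{\rm opt}$ is the steady state of flux $\bar m$ that lies on the decreasing branch of $f_1$ and on the increasing branch of $f_2$. The following statement gathers Section 1.2 and Theorem 3.4 of \cite{C1}.

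\begin{theorem}[Canc\`es]\label{old}
Suppose that each $f_i$ is increasing, or decreasing and then increasing, and is affine on no interval. The optimal entropy solution exists, is unique, belongs to $C([0,T];L^1_{loc})$, and satisfies \eqref{loc} with $\eps=0$. For almost every $t$, its traces satisfy
\begin{equation}\label{trace}
f_1(u_1)=f_2(u_2)=\max\Big\{\min_{[u_1,1]}f_1,\ \min_{[0,u_2]}f_2\Big\}.
\end{equation}
Moreover $S^\eps u_0\to Su_0$ in $L^1_{loc}(\R\times[0,T])$ as $\eps\to0$.
\end{theorem}

Other capillary laws were treated by Kaasschieter \cite{Kaa99}, Canc\`es \cite{C2}, and Andreianov and Canc\`es \cite{AC13}. For more general fluxes, see \cite{AC15,Mit26}. We know of no published rate for \eqref{P}.

In a single rock, the solutions with and without capillarity issued from $v_0$ satisfy Kuznetsov's estimate \cite{Kuz76,CG99}
\begin{equation}\label{kuz}
\|v^\eps(t)-v(t)\|_{L^1(\R)}\le C\sqrt{\eps t}\;TV(v_0).
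\end{equation}
Its proof uses space translations and a bound on the total variation. An interface destroys the former and may destroy the latter \cite{ADGG11}. Rates are known for numerical methods: finite volumes with strictly monotone fluxes \cite{BR20} or a point constraint \cite{CS12}, and front tracking \cite{GT25}. Morfe \cite{Mor} obtained a small algebraic rate for time-dependent Hamilton--Jacobi equations on junctions, that is, for primitives. Without an interface and for uniformly convex fluxes, primitives converge at the rate $\eps\log(1/\eps)$; see \cite{NT94,CD25} and the references therein.

\subsection{assumptions and results}

We work under one of the following two assumptions.

\begin{itemize}
\item[(A)] There are $\alpha,\beta\ge1$ and positive functions $g_i\in C([0,1])\cap C^1((0,1))$ such that
$$f_i'(u)=g_i(u)\,u^{\alpha-1}(1-u)^{\beta-1}(u-b_i),\qquad\lambda_i(u)\le Cu^{\alpha-1}(1-u)^{\beta-1}.$$
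Either $b_1,b_2\in(0,1)$ (\emph{counter-current flow}), or $b_1=b_2=-1$ (\emph{co-current flow}).
\item[(B)] $f_i\in C^2([0,1])$ and $f_i''>0$ on $[0,1]$.
\end{itemize}
Assumption (A) puts no restriction on inflection points, on crossings of $f_1$ and $f_2$, or on the ratio of the minima $m_1$ and $m_2$.

\begin{rmk}\rm
Consider Corey mobilities $k_w=c_iu^\alpha$ and $k_o=d_i(1-u)^\beta$, and a gravity parameter $g\ge0$. Then $\lambda_i=k_wk_o/(k_w+k_o)$ and $f_i=k_w(q-gk_o)/(k_w+k_o)$, so that
$$f_i'=\frac{c_id_i\,u^{\alpha-1}(1-u)^{\beta-1}}{(k_w+k_o)^2}\,N(u),\qquad N(u)=\alpha(1-u)(q-gk_o)+\beta u(q+gk_w).$$
If $q>g\max(d_1,d_2)$, then $N>0$ on $[0,1]$. If $q<g\min(d_1,d_2)$, then $N(0)<0<N(1)$. At a zero of $N$ we have $q<gk_o$, hence $N'>0$, so the zero is unique and simple. Thus (A) holds in both cases.
\end{rmk}

Throughout the paper $\eps$ is small and
$$\eta=\eps\log(1/\eps).$$
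Our main result, Theorem~\ref{main}, is that under (A)
$$\sup_{0\le t\le T}\|S^\eps_tu_0-S_tu_0\|_{L^1(\R)}\le C\sqrt\eta\qquad\text{for every }u_0\in BV(\R).$$
Under (B), Theorem~\ref{convex} gives the local bound $C\sqrt{\eta/t}$ for all bounded data, with a constant that does not depend on the data. Proposition~\ref{sharp} shows that the order $\sqrt\eta$ is optimal in the second result, and that the first cannot be improved beyond $\sqrt\eps$.

We do not know whether the factor $\sqrt{\log(1/\eps)}$ is needed for $BV$ data. Our assumptions are also stronger than those of Theorem~\ref{old}. In particular, (A) excludes rocks with different exponents, and flows that are counter-current in only one rock.

\subsection{organization of the paper}

The interface is called \emph{resonant} when the flux through it is close to an interior minimum of $f_1$ or $f_2$. Section~\ref{s2} treats the non-resonant case. We concentrate the pore volume on a lattice of step comparable to $\eta$. Doubling the time variable alone shows that this costs $\sqrt\eta$, and the lumped problem hardly depends on $\eps$. Section~\ref{s3} prepares the resonant case, by exploiting the convexity of $f_i$ near its minimum to compare primitives. Section~\ref{s4} cuts time into intervals on which one of the two regimes holds near the interface, adds up the errors, and proves the lower bounds.

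\section{The approximate problems}\label{s2}

The number $\delta>0$ is fixed in Section~\ref{s3}. The constants $C$ and $c>0$ may depend on $f_i,\lambda_i,\delta,T$, but never on $\eps,\eps_1,\eps_2$ or on a lattice.

\subsection{some steady solutions}

A \emph{profile} on an interval of $\overline\O_i$ is a continuous monotone function $\k$ whose flux $G=f_i(\k)-\eps_i\varphi_i(\k)'$ is constant. We write $G^0(a,a')$ for the Godunov flux of $f_i$, which is $\min_{[a,a']}f_i$ if $a\le a'$ and $\max_{[a',a]}f_i$ otherwise.

Under (A), if $k$ and $p$ lie on the same side of $b_i$, then
\begin{equation}\label{slope}
|f_i(k)-f_i(p)|\ge c\,\lambda_i(k)\,|k-p|\max(|k-b_i|,|p-b_i|).
\end{equation}
Indeed, on the middle third of the interval between $k$ and $p$, each of $u$, $1-u$ and $|u-b_i|$ is at least one third of its maximum over that interval.

\begin{lemma}\label{profile}
On an interval of length $K\eps_i$, any $a,a'\in[0,1]$ are joined by a profile. Its flux $G(a,a')$ is unique, continuous, non-decreasing in $a$ and non-increasing in $a'$. It satisfies
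\begin{equation}\label{G1}
|G-G^0|\le C|a-a'|/K .
\end{equation}
Assume (A) and $K\ge1$. If the flow is co-current, or if $G^0\ge m_i+\delta$, then
\begin{equation}\label{G2}
|G-G^0|\le Ce^{-cK}|a-a'| .
\end{equation}
\end{lemma}

\begin{proof}
Let $a\ne a'$, and let $I$ be the interval between them. We look for $G=G^0+\gamma\sign(a-a')$ with $\gamma\ge0$. Separation of variables gives a profile of the right length if
\begin{equation}\label{length}
K=\int_I\frac{\lambda_i(k)\,dk}{\gamma+|f_i(k)-G^0|}.
\end{equation}
If no $\gamma>0$ solves this, we take $\gamma=0$ and insert a constant piece at the smallest $k\in I$ with $f_i(k)=G^0$. Estimate \eqref{G1} follows.

If two profiles have fluxes $G<\tilde G$, then $\varphi_i(\k)-\varphi_i(\tilde\k)$ has a positive derivative at each of its zeros. It therefore has at most one zero, and it cannot go from a non-negative value to a non-positive one. This proves uniqueness and monotonicity of $G$. Continuity follows by Ascoli's theorem.

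For \eqref{G2}, we claim that $|f_i(k)-G^0|\ge c\lambda_i(k)\dist(k,\{a,a'\})$ on $I$. If $a<a'$, then $I$ stays away from $b_i$, and this is \eqref{slope}. If $a>a'$, the claim is clear for $k$ close to $b_i$. For any other $k$, let $e$ be the endpoint of $I$ such that $k$ lies between $b_i$ and $e$. Then $G^0-f_i(k)\ge f_i(e)-f_i(k)$, and \eqref{slope} applies again. When $\gamma>0$, the claim and \eqref{length} give $K\le C\log(1+|a-a'|/\gamma)$, which is \eqref{G2}.
\end{proof}

The next steady states are those of \cite[Section 2.5]{C1}.

\begin{lemma}\label{steady}
Assume (A). Let $f_1(p_1)=f_2(p_2)$, where the numbers $p_i-b_i$ have the same sign and are bounded away from $0$. Then \eqref{P} has a steady solution $\k$, made of two profiles, with $|\k-p_i|\le e^{-c|x|/\eps}$ in $\O_i$.
\end{lemma}

\begin{proof}
If $p_i>b_i$, take $\k=p_2$ in $\O_2$, and take in $\O_1$ the profile of flux $f_1(p_1)$ with $\k(0^-)=1$. If $p_i<b_i$, take $\k=p_1$ in $\O_1$, and take in $\O_2$ the profile of the same flux with $\k(0^+)=0$. By \eqref{slope}, $\eps_i|\k'|\ge c|\k-p_i|$.
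\end{proof}

\subsection{lumping the pore volume}

The set $\Gamma=\{(u_1,u_2)\in[0,1]^2:(1-u_1)u_2=0\}$ is totally ordered. \emph{Nodal data of step $\ell$} consist of a pair $a_0\in\Gamma$ at $x=0$ and of values $a_j\in[0,1]$ at the points $j\ell$, $j\ne0$, which are eventually constant on each side. The intervals $[j\ell,(j+1)\ell]$ are called \emph{cells}. Joining the values by profiles gives the \emph{interpolant} of the data.

Choose in $\overline\O_i\cap[-R,R]$ a lattice whose mesh $h_i$ divides $\ell$, with $R\in\ell\Z$ large. A node $j\ne0$ carries a value $w_j$ and a mass $\mu_j=h_iw_j$. The node $0$ carries a pair $w_0=(w_{0-},w_{0+})\in\Gamma$, which is determined by its mass $\mu_0=h_1w_{0-}+h_2w_{0+}$. We join consecutive nodes by the profiles built above, call the resulting function $w(x,t)$, and denote the fluxes of the profiles by $G_{j+1/2}$. The \emph{lumped problem} is
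\begin{equation}\label{scheme}
\dot\mu_j=G_{j-1/2}-G_{j+1/2}.
\end{equation}
The two end nodes are frozen, and the initial values are those of the interpolant. Within one rock, these are the numerical fluxes of Eymard, Fuhrmann and G\"artner \cite{EFG06}.

Since $G$ is monotone and the $f_i$ agree at $0$ and $1$, Peano's theorem gives a $C^1$ solution with values in $[0,1]$. For two states with the same end values, set $s_j=\sign(w_j-\tilde w_j)$. Monotonicity gives
\begin{equation}\label{kato}
\sum_js_j\big[(G-\tilde G)_{j-1/2}-(G-\tilde G)_{j+1/2}\big]=\sum_j(s_{j+1}-s_j)(G-\tilde G)_{j+1/2}\le0 .
\end{equation}

\begin{lemma}\label{basic}
The quantities $\sum_j|\dot\mu_j|$, $\max_jG_{j+1/2}$ and $-\min_jG_{j+1/2}$ do not increase in time. Neither does the number of sign changes of $(w_j-\k_j)_j$, for any steady solution $\k$.
\end{lemma}

\begin{proof}
For the first quantity, apply \eqref{kato} to $w(t+s)$ and $w(t)$, divide by $s$, and let $s\to0$.

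Next put $Y_{j+1/2}(t)=\int_t^{t+s}G_{j+1/2}$, so that $\mu_j(t+s)-\mu_j(t)=Y_{j-1/2}-Y_{j+1/2}$. If $Y_{j+1/2}$ is maximal in $j$, then $w_j(t+s)\le w_j(t)$ and $w_{j+1}(t+s)\ge w_{j+1}(t)$, whence $\dot Y_{j+1/2}\le0$. Thus $\max Y$ does not increase. The minimum is treated in the same way, and we again divide by $s$.

The last assertion is a lap number property in the sense of Matano \cite{Mat82}. Consider a component of the set $\{(j,s):s\le t,\ w_j(s)>\k_j\}$, where points are connected along time and between adjacent nodes. Suppose that it contains no end node. The excess mass that it carries at time $s$ is Lipschitz in $s$. It is non-increasing, as one sees by summing \eqref{scheme} over each maximal run of nodes and using the monotonicity of $G$. So every component reaches $s=0$. The same is true for the components of $\{w_j<\k_j\}$. Paths of opposite signs cannot cross, so every alternation of signs at time $t$ is already present at time $0$.
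\end{proof}

Let $h_1,h_2\to0$ and $R\to\infty$. The fluxes stay bounded, so $\varphi_i(w)$ is uniformly Lipschitz in $x$. By \eqref{scheme}, local averages of $w$ are then equicontinuous in $t$. Hence $w$ converges, locally uniformly on each $\overline\O_i\times[0,T]$, to the unique bounded flux solution issued from the interpolant. We call these solutions \emph{regular}. They are continuous up to the interface, they inherit the flux bounds of Lemma~\ref{basic}, and their initial data are dense in $L^1_{loc}$.

\subsection{the $BV$-estimates}

Assume (A) until the end of this section. Let $\Psi_i(u)=\int_0^u|k-b_i|\,dk$, and define the size of the nodal data by
$$\mathcal V=1+\sum_{\rm cells}\Big(|\Psi_i(a_{j+1})-\Psi_i(a_j)|+\frac\eps\ell|a_{j+1}-a_j|\Big).$$

\begin{lemma}\label{BV}
Let $\ell\ge\eps$. At all times,
$$\sum_j|\dot\mu_j|+\sum_{\rm cells}\osc\Psi_i(w)\le C\mathcal V .$$
If the flow is co-current, or if all the fluxes are at least $m_i+\delta$, then $\sum_{{\rm cells\ in\ }\O_i}\osc w\le C\mathcal V$.
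\end{lemma}

\begin{proof}
We have $|f_i'|\le C\Psi_i'$. So the bound on $\sum_j|\dot\mu_j|=\sum_j|G_{j+1/2}-G_{j-1/2}|$ holds initially by \eqref{G1}, and it persists by Lemma~\ref{basic}.

Let $n(p)$ be the number of cells of $\O_i$ on which $\min w<p<\max w$. We have to bound $\int n\Psi_i'$ and $\int n$. An upward crossing of $p$ requires $G\le f_i(p)$, and a downward crossing requires $G\ge f_i(p)$. For almost every $p$, therefore, $n(p)-1$ is at most the number of sign changes of $G-f_i(p)$. The coarea formula gives the usual singular mapping estimate
\begin{equation}\label{temple}
\int_0^1n(p)|f_i'(p)|\,dp\le C\mathcal V .
\end{equation}
Moreover $n(p)\le1$ if $f_i(p)<\min G$. It remains to bound $\int_Nn$, where $N$ is a small neighborhood of $0$ or of $1$.

Near this endpoint, the relation $f_1(p_1)=f_2(p_2)$ is bi-Lipschitz, because the exponents in (A) are the same in both rocks. Let $\k$ be given by Lemma~\ref{steady}, with $p_i=p\in N$, and let $Z(p,t)$ be the number of sign changes of $w(t)-\k$. On the $j$-th cell, $\k$ is within $\sigma_j$ of $p_1$ or $p_2$. Here $\sigma_j$ does not depend on $p$, and $\sum_j\sigma_j\le C$ because $\ell\ge\eps$.

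For almost every $p$, the interpolant meets $\k$ at most once in each cell. It does so only if $p_1$ or $p_2$, according to the rock, is within $\sigma_j$ of the interval between $a_j$ and $a_{j+1}$. Hence $\int_NZ(p,0)\,dp\le C\mathcal V$. At time $t$, a cell on which $\min w+\sigma_j<p<\max w-\sigma_j$ contains a sign change. Lemma~\ref{basic} now gives
$$\int_Nn\le2\sum_j\sigma_j+\int_NZ(p,t)\,dp\le C\mathcal V .$$
\end{proof}

The oscillation bounds pass to regular solutions.

\subsection{changing the capillarity away from resonance}

We say that $\O_i$ is \emph{non-resonant} for given nodal data if the flow is co-current, or if $G^0(a_j,a_{j+1})\ge m_i+2\delta$ on every cell of both rocks.

\begin{proposition}\label{lump}
There is a constant $C_0$ with the following property. Let $u$ and $u'$ be regular solutions issued from the same nodal data of step $\ell=C_0\eta$. Suppose that their parameters $\eps_i,\eps_i'\le\eps$ differ only in non-resonant rocks. Then
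$$\|u(t)-u'(t)\|_{L^1(\R)}\le C\mathcal V\sqrt\eta\qquad\text{for }0\le t\le T .$$
\end{proposition}

\begin{proof}
We use a \emph{fine} lattice of mesh $h$, and a \emph{coarse} lattice whose mesh is $\ell$ in the non-resonant rocks and $h$ elsewhere. Let $w$ and $\tilde w$ solve \eqref{scheme} on these two lattices, with parameters $\eps_i$. In the counter-current case, \eqref{G1} and Lemma~\ref{basic} keep all their fluxes above $m_i+3\delta/2$ whenever $\O_i$ is non-resonant. So the whole of Lemma~\ref{BV} applies there.

The restriction of a profile is a profile. Thus $\tilde w(s)$ is also a state of the fine lattice, and its flux jumps only at coarse nodes. Let $A(t,s)$ be the sum of $|w(t)-\tilde w(s)|$ over the fine nodes, weighted by the fine mesh. Let $B(t,s)$ be the same sum over the coarse nodes, weighted by the coarse mesh. In both sums the node $0$ counts once for each rock. By \eqref{scheme} and \eqref{kato},
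\begin{equation}\label{double}
\p_tA+\p_sB\le0\qquad\text{almost everywhere.}
\end{equation}
Since $A$ and $B$ are Riemann sums of the same function, Lemma~\ref{BV} gives $|A-B|\le C\mathcal V\ell$. It also shows that $A$ is $C\mathcal V$-Lipschitz in $t$ and that $B$ is $C\mathcal V$-Lipschitz in $s$. Hence both change by at most $C\mathcal V(\tau+\ell)$ when $t$ and $s$ change by at most $\tau$.

Multiply \eqref{double} by $\rho_\tau(t-s)$, where $\rho_\tau$ is an even mollifier of width $\tau=\sqrt\ell$, and integrate over $(0,t_0)^2$. The interior terms reduce to $\iint\rho_\tau'(t-s)(B-A)$. As $B(0,0)=0$, the boundary terms give
$$B(t_0,t_0)\le C\mathcal V(\tau+\ell+\ell/\tau)\le C\mathcal V\sqrt\ell .$$
For $t_0\le\tau$, this bound follows directly from the Lipschitz bounds. The same estimate holds for the pair $w',\tilde w'$ with parameters $\eps_i'$.

It remains to compare $\tilde w$ and $\tilde w'$. At the state $\tilde w(t)$, the two flux functions differ only on cells of non-resonant rocks. By \eqref{G1}, estimate \eqref{G2} applies on these cells, with $K\ge C_0\log(1/\eps)$. For $C_0$ large, the differences add up to at most $C\eps\mathcal V$. By \eqref{kato}, the weighted distance between $\tilde w(t)$ and $\tilde w'(t)$ is at most $C\eps\mathcal Vt$. We add the three estimates and let $h\to0$ and $R\to\infty$.
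\end{proof}

\section{Estimates near the minimum of the flux}\label{s3}

Under (B) we put $J_i=[0,1]$. Under (A) with counter-current flow, $b_i$ is a non-degenerate strict global minimum of $f_i$. So there is a uniformly convex $C^2$ function $\underline f_i\le f_i$ that equals $f_i$ near $b_i$. We fix $\delta$ so small that:
\begin{itemize}
\item $\underline f_i=f_i$ on a neighborhood of $J_i=\{f_i\le m_i+4\delta\}$;
\item $\bar m+4\delta<0$;
\item $3\delta\le|m_1-m_2|$ if $m_1\ne m_2$.
\end{itemize}
In both settings,
\begin{equation}\label{parab}
f_i(k)-f_i(p)-f_i'(p)(k-p)\ge c\,(k-p)^2\qquad\text{for }p\in J_i,\ k\in[0,1].
\end{equation}
A solution is said to be \emph{confined in $\O_i$} if $\int_{\O_i}\dist(u(x,t),J_i)\,dx\le C\eta$ for all $t$.

\subsection{upper and lower bounds for the primitive}

\begin{lemma}\label{upper}
Let $u$ be a regular solution confined in $\O_i$. For $x,y\in\overline\O_i$ and $0\le s\le t\le T$,
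$$U(x,t)-U(y,s)\le\max_{p\in J_i}\big[p(x-y)-f_i(p)(t-s)\big]+C\eta .$$
\end{lemma}

\begin{proof}
Take $i=2$; the other case is symmetric. Suppose first that $x-y=f_2'(p)(t-s)$ with $p\in J_2$. By \eqref{parab}, the function $E=U-px+f_2(p)t$ satisfies
$$\p_tE+f_2'(p)\p_xE\le-c(\p_xE)^2+\eps_2\p_x\big(\varphi_2(u)-\varphi_2(p)\big).$$
Let $\rho(z)=30z^2(1-z)^2$ and $r(\tau)^2=\eps^2+\eps\min(\tau-s,t-\tau)$. Set
$$e(\tau)=\int_0^1E\big(y+f_2'(p)(\tau-s)+r(\tau)z,\tau\big)\rho(z)\,dz .$$
Only points of $\overline\O_2$ are involved. We have $|\varphi_2(u)-\varphi_2(p)|\le C|\p_xE|$, $|r'|=\eps/(2r)$ and $\int\rho'^2/\rho<\infty$. An integration by parts and Young's inequality give
$$e'\le\int_0^1\Big(-c(\p_xE)^2\rho+\frac{C\eps}r|\p_xE|(\rho+|\rho'|)\Big)dz\le\frac{C\eps^2}{r^2}.$$
The integral of the right-hand side is at most $C\eta$. Since $r=\eps$ at both ends, $E(x,t)\le E(y,s)+C\eta$.

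Now write $J_2=[p_-,p_+]$ and suppose that $x-y>f_2'(p_+)(t-s)$. One of the points $y+f_2'(p_+)(t-s)$ and $x-f_2'(p_+)(t-s)$ lies in $\overline\O_2$, because their sum is $x+y$. So we can go from $(y,s)$ to $(x,t)$ along one segment of speed $f_2'(p_+)$ and one rightward move at fixed time. During the latter, confinement bounds the increase of $U$ by $p_+$ times the length, plus $C\eta$. The case $x-y<f_2'(p_-)(t-s)$ is similar.
\end{proof}

A \emph{planar subsolution} is a function equal to $p_ix-\gamma t+d$ in $\overline\O_i$, where $p_i\in J_i$ and $f_i(p_i)\le\gamma$. The constants $\gamma$ and $d$ are common to both rocks. A planar subsolution \emph{in one rock} is required to have this form in that rock only.

\begin{lemma}\label{lower}
Let $u$ be a regular solution.
\begin{itemize}
\item[(a)] Let $\phi$ be the minimum of $N$ planar subsolutions. If $U\ge\phi$ at $t=0$, then $U\ge\phi-C\eps\log N$.
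\item[(b)] Let $\phi$ be the minimum of $N$ planar subsolutions in $\O_2$. Suppose that $U\ge\phi$ on $\overline\O_2\times\{0\}$, and at those points $(0,t)$, $t\le t_0$, where $u_2>0$. Then $U\ge\phi-C\eps\log N$ on $\overline\O_2\times[0,t_0]$. The same holds in $\O_1$, with $u_1<1$ in place of $u_2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $f_i$ and $\varphi_i$ by constants, and write $\mathcal NZ=\p_tZ+f_i(\p_xZ)-\eps_i\p_x\varphi_i(\p_xZ)$.

We first check that $U$ is a viscosity solution in each rock. Suppose that a smooth $Z$ touches $U$ from below at $(x_1,t_1)$, for $t\le t_1$, with $x_1\ne0$ and $\mathcal NZ(x_1,t_1)<0$. We may assume that the contact is strict. As $u$ is continuous and equals $\p_xZ$ at that point, we have, in a small backward rectangle,
$$\p_t(Z-U)\le\eps_i\p_x\big(\varphi_i(\p_xZ)-\varphi_i(\p_xU)\big).$$
For small $\sigma>0$, the function $(Z-U+\sigma)^+$ vanishes on the parabolic boundary. Using it as a test function shows that it vanishes identically, which is absurd. Contacts from above are symmetric.

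Next we smooth the minimum as in the Hopf--Cole formula. Let $V=-\theta\log\sum_ke^{-\phi_k/\theta}$, where the $\phi_k$ are the given functions and $\theta=C_1\eps$. Then $\phi-\theta\log N\le V\le\phi$. With respect to the weights $e^{(V-\phi_k)/\theta}$, the number $\p_xV$ is the mean of the slopes, and $-\theta\p_x^2V$ is their variance $\Sigma$. By \eqref{parab},
$$\mathcal NV\le-c\Sigma+C\eps\Sigma/\theta\le0\qquad\text{if $C_1$ is large.}$$
Let $Z=V-\nu(2\sqrt{1+x^2}-|x|)-C_2\nu t$, with $0<\nu<1$. For $C_2$ large and independent of $\nu$, we have $\mathcal NZ<0$ in each rock. Also $Z<U$ at $t=0$ and for large $|x|$.

A first contact between $Z$ and $U$ can therefore occur only at $x=0$. There it forces $u_2\ge\p_xZ(0^+)>0$, which is excluded in (b). In (a) it also forces $u_1\le\p_xZ(0^-)<1$, which contradicts $(1-u_1)u_2=0$. Hence $U>Z$, and we let $\nu\to0$.
\end{proof}

Given another regular solution $\tilde u$ and a point $(x_0,t_0)$ with $x_0\in\overline\O_i$, we introduce the backward cone
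\begin{equation}\label{cone}
\chi(y,s)=\tilde U(x_0,t_0)+\min_{p\in J_i}\big[p(y-x_0)+f_i(p)(t_0-s)\big],\qquad y\in\overline\O_i,\ s\le t_0 .
\end{equation}
If $\tilde u$ is confined in $\O_i$, Lemma~\ref{upper} says that $\chi\le\tilde U+C\eta$.

As a function of $p$, the bracket in \eqref{cone} is either monotone or $2MT$-Lipschitz. Restricting $p$ to a grid of step about $\eps$ that contains the endpoints of $J_i$ therefore changes $\chi$ by at most $C\eps$. So Lemma~\ref{lower} applies to $\chi$, with a loss of $C\eta$.

\begin{proposition}\label{two}
Let $u$ and $\tilde u$ be regular solutions, with possibly different parameters, that are confined in both rocks. If $|U-\tilde U|\le C\eta$ at $t=0$, then $|U-\tilde U|\le C'\eta$ on $\R\times[0,T]$.
\end{proposition}

\begin{proof}
Fix $(x_0,t_0)$ with $x_0\in\overline\O_i$. For $y\in\overline\O_j$ and $s\le t_0$, let
$$\phi(y,s)=\tilde U(x_0,t_0)+\min\Big[p_jy-px_0+(t_0-s)\max\big(f_i(p),f_1(p_1),f_2(p_2)\big)\Big],$$
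where the minimum is over $(p,p_1,p_2)\in J_i\times J_1\times J_2$. This is a minimum of planar subsolutions, and it can be discretized as above with $N\le C\eps^{-3}$. The minimax theorem gives
$$\tilde U(x_0,t_0)-\phi(y,s)=\min\Big\{\max_{p_j\in J_j}\big[-p_jy-\tau_1f_j(p_j)\big]-\tau_2\bar m+\max_{p\in J_i}\big[px_0-\tau_3f_i(p)\big]\Big\},$$
where the minimum is over $\tau_k\ge0$ with $\tau_1+\tau_2+\tau_3=t_0-s$. This is the cost of a path that reaches the interface, rests on it and leaves it, as in the formula of Adimurthi and Veerappa Gowda \cite{AG03}. Three applications of Lemma~\ref{upper} give $\phi\le\tilde U+C\eta$. By Lemma~\ref{lower}(a), $U\ge\phi-C\eta$.

Since $\chi\le\phi$ at $y=0$, Lemma~\ref{lower}(b) gives $U\ge\chi-C\eta$ in $\overline\O_i$. At $(x_0,t_0)$ this reads $U\ge\tilde U-C\eta$. We conclude by exchanging $u$ and $\tilde u$.
\end{proof}

\subsection{from the primitive to the saturation}

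\begin{lemma}\label{oleinik}
Let $u$ be an entropy solution in $\O_i$. Let $I\subset\O_i$ be an interval of length $r\le t$, at distance at least $r$ from $0$. Then the projection of $u(\cdot,t)$ onto $J_i$ has variation at most $C$ on $I$.
\end{lemma}

\begin{proof}
By finite speed of propagation from time $t-r/(2M)$, it is enough to show that, for solutions on the whole line, this projection has $x$-derivative at most $C/t$. Under (B), this is Oleinik's inequality.

Under (A), we may assume that $f_i$ and $\underline f_i$ are smooth, by extending and mollifying them. Let $v$ be a smooth solution of $\p_tv+\p_xf_i(v)=\nu\p_x^2v$, and put $Y=f_i(v)-\nu\p_xv-\underline f_i(v)$. Since $\nu\p_xv\ge-Y$,
$$\p_tY+f_i'(v)\p_xY-\nu\p_x^2Y=\nu\underline f_i''(v)(\p_xv)^2\ge\frac c\nu(Y^-)^2 .$$
The maximum principle gives $Y\ge-\nu/(ct)$. Thus $\p_xv\le1/(ct)$ wherever $v\in J_i$. We let $\nu\to0$.
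\end{proof}

Passing from primitives to $L^1$ through a one-sided bound is a classical idea; see \cite{NT94}. The following version needs regularity of the limit only.

\begin{lemma}\label{strong}
Let $u^\eps$ solve \eqref{P}, and let $u$ be an entropy solution with values in $J_i$ on $\O_i$. Let $R\ge T$, and suppose that their primitives differ by at most $C\eta$ on $(\O_i\cap(-4R,4R))\times(0,T)$. Then
$$\int_{\O_i\cap(-R,R)}|u^\eps-u|(x,t)\,dx\le C_R\sqrt{\eta/t}\qquad\text{for }0<t\le T.$$
\end{lemma}

\begin{proof}
We may assume $t\ge\eps$. By \eqref{parab}, the difference $W$ of the primitives satisfies
$$c(u^\eps-u)^2\le-\p_tW-f_i'(u)\p_xW+\eps_i\p_x\varphi_i(u^\eps).$$
Let $I\subset(-2R,2R)$ be as in Lemma~\ref{oleinik}, with $r\ge\eps$. Take a cut-off that equals $1$ on the $r/4$-neighborhood $I'$ of $I$ and is supported in its $r/2$-neighborhood. Multiply by it and integrate by parts over the time interval $(t-r/(8M),t)$. By Lemma~\ref{oleinik}, each term on the right contributes at most $C\eta r$.

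So there is a time $s$ in this interval with $\|u^\eps(s)-u(s)\|_{L^1(I')}\le C\sqrt{\eta r}$. Compare both functions with the single-rock solutions issued at time $s$ from $u(s)\mathbf 1_{I'}$. Then \eqref{loc} and \eqref{kuz} give
$$\|u^\eps(t)-u(t)\|_{L^1(I)}\le C\sqrt{\eta r}.$$
We cover $\{\eps\le|x|\le t\}$ by dyadic intervals and $\{t\le|x|\le R\}$ by intervals of length $t$, and we sum.
\end{proof}

\section{Rate of convergence toward the entropy solution}\label{s4}

In the first two subsections we assume (A) with counter-current flow. Constants may now also depend on a bound for $TV(u_0)$.

\subsection{the entropy solution near the interface}

Let $u=Su_0$ with $u_0\in BV(\R)$, and let $F=f_i(u)$. A time $t$ is called \emph{$r$-quiet} if $u(\cdot,t)$ has no upward jump across $b_i$ inside $\O_i$, its traces satisfy \eqref{trace}, and $\osc_{[-r,r]}F(\cdot,t)\le\delta$.

\begin{lemma}\label{quiet}
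For all $t\le T$ and $r>0$,
\begin{gather}
TV\big(\Psi_i(u(t));\O_i\big)+TV\big(u(t);\{r\le|x|\le2r\}\big)\le C,\label{tv1}\\
TV\big(u(t);\{|x|\ge r\}\big)\le C(1+|\log r|).\label{tv2}
\end{gather}
The times in $(0,T)$ that are not $r$-quiet form a set of measure at most $Cr$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{BV} with $\ell=\eps\to0$, by lower semicontinuity. Together with Lemma~\ref{oleinik}, it bounds the variation on each dyadic interval in $\{|x|\le2Mt\}$. On $\{|x|>Mt\}$ the variation is at most $TV(u_0)$. This proves \eqref{tv1} and \eqref{tv2}. By the equation, $u\in BV_{loc}(\O_i\times(0,T))$.

\smallskip
\emph{Step 1.} We show that
\begin{equation}\label{Ft}
|D_tF|\big(\{0<|x|<r\}\times(0,T)\big)\le Cr .
\end{equation}
Consider \eqref{scheme} with mesh $\ell$ and with the Godunov fluxes $G^0$. The bound on $\sum|\dot\mu_j|$ and estimate \eqref{temple} still hold, and they give compactness. The function $\k_{\rm opt}$ is a steady state of this scheme, with $w_0=(\k_{\rm opt}(0^-),0)$ if $m_1\le m_2$ and $w_0=(1,\k_{\rm opt}(0^+))$ otherwise. The discrete entropy inequalities then show, as in \cite{AJV04}, that the scheme converges to $u$ and that its flux converges to $F$. So it suffices to bound the negative variation in time of each flux $G_{J+1/2}$. Let this edge lie in $\O_i$.

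We can write $G_{j+1/2}=\max(z_j,y_{j+1})$, with $z_j=f(\max(w_j,b))$ and $y_{j+1}=f(\min(w_{j+1},b))$. Here $f$, $b$ and the component of $w_0$ are those of the rock that contains the edge $j+1/2$. For $j\le J$, put
$$\hat z_j=\max(z_j,m_i),\qquad s_j=\mathbf 1_{\hat z_j>\hat z_{j-1}},\qquad Q=\sum_{j\le J}(\hat z_j-\hat z_{j-1})^+ .$$
Then $Q(0)\le C$, and $\dot Q=\sum_{j<J}(s_j-s_{j+1})\dot{\hat z}_j+s_J\dot{\hat z}_J$ almost everywhere.

Call the node $j$ \emph{active} if $w_j>b$ and $z_j>m_i$. At the other nodes $\dot{\hat z}_j=0$ almost everywhere. At an active node $G_{j-1/2}=z_{j-1}$; for $j=0$ this is because $w_{0+}>0$ forces $w_{0-}=1$. For an active node, two cases matter.
\begin{itemize}
\item If $s_j=1$, then $G_{j-1/2}<z_j\le G_{j+1/2}$, so $\dot z_j\le0$.
\item If $s_j=0$ and $s_{j+1}=1$, then $j+1$ is active too. Thus $G_{j+1/2}=z_j\le G_{j-1/2}$, so $\dot z_j\ge0$.
\end{itemize}
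Hence $\dot Q\le s_J\dot z_J\le0$. Now suppose that $G_{J+1/2}=z_J$ and $\dot z_J<0$. Then $J$ is active and $z_{J-1}<z_J$, so $s_J=1$. These times contribute at most $Q(0)$ to the negative variation. The times where $G_{J+1/2}=y_{J+1}$ are symmetric. This proves \eqref{Ft}.

\smallskip
\emph{Step 2.} By the chain rule and the slicing theorem for $BV$ functions \cite[Theorems 3.96 and 3.108]{AFP}, $DF=\sigma Du$. Here $\sigma$ is the Rankine--Hugoniot speed on jumps, and $\sigma=f_i'(u)$ elsewhere. Thus $D_tF=-\sigma D_xF$, and \eqref{Ft} becomes
$$\int_0^Te(t)\,dt\le Cr,\qquad e(t)=\int_{0<|x|<r}|\sigma|\,d|DF(\cdot,t)| .$$
Let $\hat F=\max(F,m_i+\delta/8)$ in $\O_i$. For fixed $t$, we have $|D\hat F|\le|DF|=|\sigma||Du|$. The measure $|D\hat F|$ is carried by points where a one-sided limit of $u$ is at distance at least $c$ from $b_i$. At such points $|Du|\le C|D\Psi_i(u)|$. Splitting according to whether $|\sigma|\ge\gamma$, we find that the variation of $\hat F$ on $\{0<|x|<r\}$ is at most $e(t)/\gamma+C\gamma$, for every $\gamma>0$.

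Since $F$ does not jump at $0$, we get $\osc_{[-r,r]}F\le\delta/4+C\sqrt{e(t)}$. Markov's inequality bounds the measure of the set where this exceeds $\delta$. The other two conditions hold for almost every $t$, by the entropy inequalities and Theorem~\ref{old}.
\end{proof}

\subsection{the error near a quiet interface}

Let $R_0=2M+3$.

\begin{proposition}\label{local}
Let $v$ satisfy \eqref{tv1} and the three conditions that define an $R_0$-quiet time. Suppose that $v$ is continued outside $(-R_0,R_0)$ by its limits at $\pm R_0$. Then
$$\|S^\eps_1v-S_1v\|_{L^1(-R_0,R_0)}\le C\sqrt\eta .$$
\end{proposition}

\begin{proof}
Take $\ell=C_0\eta$ and $a_j=v(j\ell)$. Put $a_0=(1,a_1)$ if $a_{-1}\ge b_1$, and $a_0=(a_{-1},0)$ otherwise. By \eqref{tv1}, $\sum|a_{j+1}-a_j|\le C\log(1/\eps)$. Hence $\mathcal V\le C$, and any interpolant is within $C\ell\log(1/\eps)\le C\sqrt\eta$ of $v$ in $L^1$. Let $F_0\ge\bar m$ be the flux of $v$ at the interface.

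If $f_i(v)\ge m_i+2\delta$ in $\O_i$, then $v$ cannot pass from below $b_i$ to above $b_i$ as $x$ increases in $\O_i$. In that case, on the cells of $\O_i$ that do not touch $0$, $G^0(a_j,a_{j+1})$ equals $f_i(a_j)$ or $f_i(a_{j+1})$. On the cell $[-\ell,0]$ it always equals $f_1(a_{-1})$.

\smallskip
\emph{Case 1: $F_0\ge\bar m+3\delta$.} Then $f_i(v)\ge\bar m+2\delta$ everywhere. If $a_{-1}<b_1$, then $v(0^-)<b_1$; by \eqref{trace} $v(0^+)<b_2$, so $a_1<b_2$. With either choice of $a_0$, the Godunov flux on $[0,\ell]$ is therefore $f_2(a_1)$. So both rocks are non-resonant. Proposition~\ref{lump} gives $\|S_t^\eps v-S_t^{\eps'}v\|_{L^1}\le C\sqrt\eta$ for $\eps'\le\eps$ and $t\le1$. We let $\eps'\to0$.

\smallskip
In the remaining cases, $\bar m-\delta\le f_i(v)\le\bar m+4\delta$. Let $\k^-\le\k^+$ be the two steady states of Lemma~\ref{steady} with flux $\bar m+4\delta$. The interpolants lie between them outside the two cells that touch $0$. By \eqref{loc}, the corresponding solutions are confined in each rock where $m_i=\bar m$. In the limit, $Sv$ takes its values in $J_i$ there.

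\smallskip
\emph{Case 2: $F_0<\bar m+3\delta$ and $m_1=m_2$.} Approximating $v$ with nodal data whose step tends to $0$, we apply Proposition~\ref{two} to $S^\eps v$ and $S^{\eps'}v$. We then let $\eps'\to0$ and use Lemma~\ref{strong}.

\smallskip
\emph{Case 3: $F_0<\bar m+3\delta$ and $m_1<m_2$.} The case $m_1>m_2$ is its mirror image under $(x,u)\mapsto(-x,1-u)$. Here $\O_1$ is non-resonant and $TV(v;\O_1)\le C$. We replace $v$ by its interpolant on $[\ell,\infty)$ and by $a_1$ on $(0,\ell)$. This costs at most $C\sqrt\eta$, keeps the values in $J_2$, and does not change the nodal data.

Let $\eps'\to0$, and consider two regular solutions:
\begin{itemize}
\item $u$ has parameters $(\eps',\eps)$ and the nodal data above;
\item $\tilde u$ has parameters $(\eps',\eps')$, and nodal data built from $v$ by the same rule with step $\sqrt{\eps'}$.
\end{itemize}
By Proposition~\ref{lump}, $u(1)$ is within $C\sqrt\eta$ of $S^\eps_1v$. By Theorem~\ref{old}, $\tilde u\to Sv$. Both are confined in $\O_2$ and have fluxes at least $m_1+\delta$. Their initial primitives differ by at most $d_0=C\eta$.

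Along a subsequence, $U$ and $\tilde U$ converge locally uniformly to Lipschitz functions $U_*$ and $\tilde U_*$. These are viscosity solutions of $\p_tU+f_1(\p_xU)=0$ in $\O_1$. Put
$$D=\max\Big(2d_0,\ \max_{0\le t\le1}(\tilde U_*-U_*)(0,t)\Big),\qquad z=D/2 .$$
We claim that $D\le C\eta$. The reason is that $\O_1$ sends back only a fixed fraction of any discrepancy that it receives. To see this, shift $\tilde U_*$ away from the interface:
$$\hat U(x,t)=\begin{cases}\tilde U_*(x+z,t)&\text{if }x\le-z,\\ \tilde U_*(0,t)+b_1(x+z)&\text{if }-z\le x\le0.\end{cases}$$

This function is a viscosity subsolution in $\O_1$. For $x>-z$, this holds because $\p_t\tilde U_*\le-m_1$. Let a smooth $\psi$ touch $\hat U$ strictly from above at a point $(-z,t)$. Then $\p_x\psi\ge b_1$ there. The local maxima of $\hat U-\psi-\nu/|x+z|$ in $\{x<-z\}$ tend to this point as $\nu\to0$. The penalty increases the slope of the test function, and $f_1$ increases on $[b_1,1]$. In the limit we obtain $\p_t\psi+f_1(\p_x\psi)\le0$.

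We have $\hat U-b_1z-D\le U_*$ on $\{x=0\}$. The same holds on $\{t=0\}$, where $\hat U\le\tilde U_*+z$. By the comparison principle for Lipschitz viscosity solutions \cite{Bar94}, it holds in all of $\O_1$. At $x=-z$ it reads
\begin{equation}\label{shift}
U_*(-z,t)\ge\tilde U_*(0,t)-b_1z-D .
\end{equation}

Fix $k\in(b_1,1)$ with $f_1(k)<m_1+\delta$. By the lower bound on its flux, $u$ cannot cross $k$ upward in $\O_1$. If $u_2(t)>0$, then $u_1(t)=1$, and therefore $u(\cdot,t)\ge k$ in $\O_1$. At all such times, \eqref{shift} gives
$$U(0,t)\ge\tilde U(0,t)-\vartheta D-o(1),\qquad\vartheta=1-\tfrac12(k-b_1)\in(\tfrac12,1),$$
uniformly as $\eps'\to0$. Also $U\ge\tilde U-\vartheta D$ at $t=0$. We apply Lemma~\ref{lower}(b) to the cones \eqref{cone} in $\O_2$, lowered by $\vartheta D+C\eta$. It yields
$$U\ge\tilde U-\vartheta D-C\eta\qquad\text{on }\overline\O_2\times[0,1].$$
Hence $D\le\max(2d_0,\vartheta D+C\eta)$, which proves the claim.

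The roles of $u$ and $\tilde u$ can be exchanged. So $|U_*-\tilde U_*|\le C\eta$ in $\overline\O_2$, and then in $\O_1$ by comparison. For small $\eps'$, the primitives of $u$ and $Sv$ thus differ by at most $C\eta$ on $[-4R_0,4R_0]\times[0,1]$.

In $\O_2$ we conclude by Lemma~\ref{strong}. In $\O_1$, Lemma~\ref{BV} applies to $u$ and $\tilde u$. It shows that $u(1)$ and $S_1v$ are within $C\sqrt\eta$, in $L^1$, of their averages over a grid of step $\sqrt\eta$. On $(-R_0,0)$ these averages differ by at most $C\eta/\sqrt\eta$.
\end{proof}

\subsection{the convergence rates}

\begin{theorem}[main result]\label{main}
Assume (A), and let $u_0\in BV(\R)$ with $0\le u_0\le1$. For $\eps$ small,
$$\sup_{0\le t\le T}\|S_t^\eps u_0-S_tu_0\|_{L^1(\R)}\le C\sqrt{\eps\log(1/\eps)},$$
where $C$ depends only on $f_i$, $\lambda_i$, $T$ and a bound for $TV(u_0)$.
\end{theorem}

\begin{proof}
By \eqref{loc}, we may assume that $u_0$ is constant near $\pm\infty$. If the flow is co-current, we apply Proposition~\ref{lump} with $a_j=u_0(j\ell)$ and $a_0=(1,0)$, and let $\eps_1'=\eps_2'\to0$.

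Suppose now that the flow is counter-current. Let $u=Su_0$ and fix $t\le T$. For a time interval $I=[s,s+\theta]$ with $\theta\le1$, put
$$E(I)=\|S^\eps_\theta u(s)-u(s+\theta)\|_{L^1(\R)} .$$
As $S^\eps$ is a contraction semigroup, the error at time $t$ is at most the sum of the $E(I)$ over any partition of $[0,t]$.

On $\{|x|\ge(M+2)\theta\}$ we compare with single-rock solutions. By \eqref{loc} with $r=\theta$, \eqref{kuz} and \eqref{tv2}, this region contributes to $E(I)$ at most
$$C\sqrt{\eps\theta}\,(1+|\log\theta|)+C\eps .$$
The complementary region contributes at most $C\theta$. If $s$ is $R_0\theta$-quiet and $\eps/\theta$ is small, it contributes at most $C\sqrt{\eta\theta}$. This follows from \eqref{loc} and Proposition~\ref{local} after dividing $x$, $t$ and $\eps$ by $\theta$, a scaling that preserves \eqref{tv1}.

For $\xi\in(0,1)$, consider the nested grids $\xi+2^{-n}\Z$, $n\ge0$. Call an interval of generation $n$ \emph{good} if it lies in $[0,t]$ and its left endpoint is $R_02^{-n}$-quiet. Let $N_n$ be the number of the other intervals of that generation that meet $[0,t]$. By Lemma~\ref{quiet}, the mean of $N_n$ over $\xi$ is at most $C$. So we can choose $\xi$ with $\sum_n2^{-n/4}N_n\le C$.

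We stop at a generation $n_*$ such that $2^{-n_*}$ is a large bounded multiple of $\eps$. The maximal good intervals of generation at most $n_*$ include at most $C2^{n/4}$ of generation $n$. They cover $[0,t]$, except for at most $C\eps^{-1/4}$ intervals of length at most $C\eps$. The total error is therefore at most
$$C\sqrt\eta\sum_{n\ge0}(1+n)2^{-n/4}+C\eps^{-1/4}\eta\le C\sqrt\eta .$$
\end{proof}

\begin{theorem}[bounded data]\label{convex}
Assume (B), and let $u_0:\R\to[0,1]$ be measurable. The primitives of $S^\eps u_0$ and $Su_0$ differ by at most $C\eps\log(1/\eps)$ on $\R\times[0,T]$, and
$$\int_{-R}^R|S^\eps_tu_0-S_tu_0|\,dx\le C_R\sqrt{\frac{\eps\log(1/\eps)}t}\qquad\text{for }0<t\le T .$$
The constants do not depend on $u_0$.
\end{theorem}

\begin{proof}
Every solution is confined, since $J_i=[0,1]$. By density, Proposition~\ref{two} applies to $S^\eps u_0$ and $S^{\eps'}u_0$. We let $\eps'\to0$ and use Lemma~\ref{strong}.
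\end{proof}

\subsection{optimality}

As in \c{S}abac's example for monotone schemes \cite{Sab97}, the worst data oscillate on a scale that depends on $\eps$.

\begin{proposition}\label{sharp}
Fix $t>0$ and $R=Mt+3$, and let $\eps$ be small.
\begin{itemize}
\item[(i)] Under (A), there are data $u_0$, with variation bounded independently of $\eps$, such that $\|S_t^\eps u_0-S_tu_0\|_{L^1(-R,R)}\ge c\sqrt\eps$.
\item[(ii)] Under (B), there are data $u_0$ such that $\|S_t^\eps u_0-S_tu_0\|_{L^1(-R,R)}\ge c\sqrt{\eps\log(1/\eps)}$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $u_0=v_0\mathbf 1_{(0,2Mt+5)}$, where $v_0$ is periodic with a small period. Let $v^\eps$ and $v$ be the periodic solutions for rock $2$, with and without capillarity, and let $\langle\cdot\rangle$ denote the mean over a period. By \eqref{loc}, they are within $C\eps$ of $S^\eps_tu_0$ and $S_tu_0$ in $L^1(R-1,R)$. So it is enough to bound $\langle|v^\eps-v|\rangle$ from below at time $t$. Put $p=1/2$.

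\smallskip
(i) Let $v_0=p+a\sin(x/\sqrt\eps)$, with $a=\gamma\sqrt\eps$. For $\gamma$ small, $v$ is smooth up to time $t$, so $\langle(v-p)^2\rangle=a^2/2$. The energy identity and Poincar\'e's inequality give $\langle(v^\eps-p)^2\rangle\le e^{-ct}a^2/2$. Both functions lie within $a$ of $p$. Hence $\langle|v^\eps-v|\rangle\ge a(1-e^{-ct})/4$.

\smallskip
(ii) Let $D=\gamma\eta$, $h=\sqrt D$, $E_0=(D-\frac12\dist(x,h\Z))^+$ and $v_0=p-E_0'$. Define $E^\eps$ by $E^\eps(\cdot,0)=E_0$ and
$$\p_xE^\eps=p-v^\eps,\qquad\p_tE^\eps=f_2(v^\eps)-f_2(p)-\eps\p_x\varphi_2(v^\eps).$$
Define $E$ from $v$ in the same way. By Jensen's inequality, $\langle E^\eps\rangle\ge0$. For $\theta=c_1\eps$, an integration by parts gives
$$\frac d{dt}\langle e^{E^\eps/\theta}\rangle=\frac1\theta\Big\langle e^{E^\eps/\theta}\Big[f_2(v^\eps)-f_2(p)-f_2'(p)(v^\eps-p)-\frac1{c_1}\big(\varphi_2(v^\eps)-\varphi_2(p)\big)(v^\eps-p)\Big]\Big\rangle .$$
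This is non-positive for $c_1$ small, because $(\varphi_2(k)-\varphi_2(p))(k-p)\ge c(k-p)^2$. With $\gamma=c_1/4$, the initial value of $\langle e^{E^\eps/\theta}\rangle$ is at most $1+4h\eps^{-1/4}\le2$. Hence $\langle|E^\eps|\rangle\le4\theta=o(D)$: capillarity flattens the peaks of $E_0$.

Without capillarity the peaks survive. With $d=\dist(x-f_2'(p)t,h\Z)$, the Hopf--Lax formula gives
$$D-Cd^2/t\le E(x,t)\le\Big(D-c\big((d-2D)^+\big)^2/t\Big)^+ .$$
So, for some $c_2>0$, we have $E\ge(1-c_2)D$ on a fixed proportion of each period, and $E\le(1-2c_2)D$ on another fixed proportion. Each of these sets contains a point where $E^\eps=o(D)$. The variation of $E-E^\eps$ over a period is thus at least $c_2D/2$, which means that $\langle|v^\eps-v|\rangle\ge c_2\sqrt D/2$.
\end{proof}

\end{document}
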